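\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Linear cellular automata and weakly mixing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a weakly mixing measure of full support whose iterates under the
XOR cellular automaton converge to the Dirac mass on the zero configuration.
This answers a question of Hellouin de Menibus, T\"orm\"a and Salo. We find the
optimal speed of this convergence, and we determine all the linear cellular
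automata over a finite commutative ring, in any dimension, for which such a
measure exists.
\end{abstract}

\maketitle

\section*{Introduction}

The XOR cellular automaton $F$ replaces each bit of a bi-infinite sequence by its
sum with a neighbour. Its action on probability measures was studied by
Miyamoto \cite{Miyamoto} and Lind \cite{Lind}, who proved that it
\emph{randomizes}: if $\mu$ is a non-degenerate Bernoulli measure, the Ces\`aro
means of $F^n\mu$ tend to the uniform measure. This was extended to other
measures and other linear automata by Ferrari/Maass/Mart\'inez/Ney \cite{FMMN}
and Pivato/Yassawi \cite{PY}. Hellouin de Menibus/Salo/Theyssier \cite{HST} then
characterized the abelian automata that randomize.

All these results assume strong decorrelation in the initial measure. At the
other extreme, $F$ erases every configuration whose period is a power of two,
see Martin/Odlyzko/Wolfram \cite{MOW}. An ergodic measure can be assembled from
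such configurations, but the obvious ways to do so leave a periodic factor in it.

The closest earlier work is that of Hellouin de Menibus/T\"orm\"a/Salo
\cite{HTS}. They showed that the orbit of an ergodic measure of full support
under a surjective automaton may have limit points without full support. They
asked \cite[Question~2]{HTS}, for the XOR automaton and secondarily for other
surjective automata: \emph{is there a weakly mixing measure $\mu$ such that
$F^n\mu$ converges to the Dirac mass $\delta_0$?} Dirac masses on constant
configurations are of course excluded.

We prove that there is one, and that it can have full support. For the XOR
automaton we find exactly how fast the ones can disappear
(theorem~\ref{thm:xor}): given a non-increasing sequence $(\eps_k)$, their
density can be $O(\eps_k)$ at all times between $2^k$ and $2^{k+1}$ if and only
if $\sum_k\eps_k=\infty$. Weak mixing cannot be strengthened to mixing, or even
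to mild mixing (theorem~\ref{thm:obstruction}). More generally, a linear
automaton over a finite commutative ring, in any dimension, sends some weakly
mixing measure of full support to $\delta_0$ in the limit if and only if it is
not a nonzero multiple of a shift over any residue field
(theorem~\ref{thm:main}). For these automata, requiring a weakly mixing initial
measure to have full support and to be close to uniform puts no restriction on
the limit points (corollary~\ref{cor:limits}).

Section~\ref{S:defs} fixes the notation, and section~\ref{S:obstruction} gives
the short spectral argument that limits what can be expected.
Section~\ref{S:clusters} contains the construction, which superposes sparse
hierarchical configurations at random positions. The main theorems are deduced
from it in section~\ref{S:main}.

\section{Preliminaries}\label{S:defs}

\subsection{Linear cellular automata}
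Let $A$ be a finite commutative ring with $1\neq0$, and let $d\geq1$. A
\emph{configuration} is a map $x:\ZZ^d\to A$, and $\supp x$ is the set of sites
where it is nonzero. We identify a finitely supported configuration $g$ with the
Laurent polynomial $\sum_v g(v)t^v\in A[t_1^{\pm1},\dots,t_d^{\pm1}]$, and we
write $|g|$ for the size of its support. Note that $|gh|\leq|g|\,|h|$.
Polynomials act on configurations by
\[
 (gx)(u)=\sum_{v}g(v)\,x(u-v).
\]
The action of $t^v$ is the \emph{shift} $\sigma^v$. The \emph{linear cellular
automaton} defined by a polynomial $f$ is the map $F(x)=fx$. The \emph{XOR
automaton} is the case $A=\ZZ/2\ZZ$, $d=1$, $f=1+t$.

For $q\geq1$, the \emph{dilation} $x^{[q]}$ takes the value $x(v)$ at the site
$qv$ and vanishes outside $q\ZZ^d$. We have $(gx)^{[q]}=g^{[q]}x^{[q]}$. If $A$
is a field with $b$ elements and $q$ is a power of $b$, then
\begin{equation}\label{eq:frob}
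 g^q=g^{[q]}.
\end{equation}
In particular, over $\ZZ/2\ZZ$, if $a=\sum_k a_k2^k$ is written in binary, then
\begin{equation}\label{eq:lucas}
 (1+t)^a=\prod_{k:\,a_k=1}\bigl(1+t^{2^k}\bigr),\qquad
 |(1+t)^a|=2^{s(a)},
\end{equation}
where $s(a)=\sum_k a_k$.

\subsection{Measures and mixing}
By a \emph{measure} we mean a shift-invariant Borel probability measure on
$A^{\ZZ^d}$. Convergence of measures is weak-$*$ convergence. A measure has
\emph{full support} if every cylinder has positive probability. The density of
nonzero cells at time $n$ is
\[
 D_\mu(n)=\mu\{x:(F^nx)(0)\neq0\}.
\]
By shift invariance, $F^n\mu\to\delta_0$ if and only if $D_\mu(n)\to0$.

We call $\mu$ \emph{weakly mixing} if for every $v\neq0$ and all cylinders $U,V$,
\[
 \frac1N\sum_{n=1}^N\bigl|\mu(U\cap\sigma^{nv}V)-\mu(U)\mu(V)\bigr|
 \longrightarrow0 .
\]
For $d=1$ this is the usual notion. It is equivalent to the absence of
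non-constant eigenfunctions for each $\sigma^v$ with $v\neq0$, and it passes to
finite products and to factors, see Walters \cite{Walters}. For $d=1$, a measure
is \emph{mildly mixing} if no non-constant $\varphi\in L^2(\mu)$ satisfies
$\varphi\circ\sigma^{n_k}\to\varphi$ in $L^2(\mu)$ along a sequence
$n_k\to\infty$. Mixing implies mild mixing.

\section{Convergence to zero and rigidity}\label{S:obstruction}

In dimension one, a measure attracted by $\delta_0$ is rigid along a geometric
sequence. The spectral argument below is standard in the study of rigidity
sequences, see Eisner/Grivaux \cite{EG} and
Bergelson/del Junco/Lema\'nczyk/Rosenblatt \cite{BJLR}.

\begin{theorem}\label{thm:obstruction}
Let $d=1$, let $A$ be a field with $b$ elements, and let $f\neq0$. Let $\mu$ be a
measure that is not a Dirac mass.
\begin{enumerate}
\item If $D_\mu(b^k)\to0$, then $\mu$ is not mildly mixing.
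\item If $\sum_kD_\mu(b^k)<\infty$, then $\mu$ is not weakly mixing.
\end{enumerate}
\end{theorem}
\begin{proof}
The ring $A[t^{\pm1}]/(f)$ is finite and $t$ is invertible in it. So $t^M-1=hf$
for some $M\geq1$ and some polynomial $h$. By \eqref{eq:frob}, for $q=b^k$ we
have $t^{Mq}-1=h^{[q]}f^q$, and hence
\[
 \mu\{x:x(0)\neq x(Mq)\}\leq|h|\,D_\mu(q).
\]
Since $\mu$ is not a Dirac mass, there is $c\in A$ such that the indicator
$\varphi$ of $\{x:x(0)=c\}$ is not almost surely constant. It satisfies
\[
 \|\varphi\circ\sigma^{Mb^k}-\varphi\|_2^2\leq|h|\,D_\mu(b^k),
\]
which proves (1).

For (2), let $\rho$ be the spectral measure of $\varphi$. Summing over $k$ gives
\[
 \int\sum_k|z^{Mb^k}-1|^2\,d\rho(z)<\infty .
\]
So for $\rho$-almost every $z$ we can write $z^{Mb^k}=e^{2\pi i\theta_k}$ with
$\theta_k\to0$. For large $k$ we then have $\theta_{k+1}=b\theta_k$, which forces
$\theta_k=0$. Thus $\rho$ is carried by the roots of unity, and $\varphi$ lies in
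the closed span of the eigenfunctions of the shift. One of them must be
non-constant.
\end{proof}

\section{The clusters}\label{S:clusters}

Two requirements pull in opposite directions. To be erased, a configuration
should look periodic over long stretches. For weak mixing, these stretches must
end, and the perturbation created at their ends spreads and eventually covers
them.

We therefore repeat each finite stretch periodically in its turn, so that the
perturbation is also erased a little later. A stretch of length $Q$ is then
troublesome only at times of the order of $Q$. We choose $Q$ at random among many
orders of magnitude, so that any given time is unlikely to be troublesome.
Finally we leave a gap after each stretch. The resulting configurations have
vanishing density, and a Poisson sum of their translates is weakly mixing.

This last step is the classical Poisson construction of infinitely divisible
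processes, see Maruyama \cite{Maruyama} and Roy \cite{Roy}. Our configurations
are supported on sets defined by missing digits, as in the infinite measure
system of Hajian/Kakutani \cite{HK}. We prove everything that we need.

We use the following terms.
\begin{itemize}
\item A \emph{cluster} is a nonzero, finitely supported configuration whose
nonzero values are units of $A$.
\item A cluster is \emph{$r$-separated} if distinct points of its support are at
distance more than $r$ in the supremum norm.
\item For a cluster $y$, let $m_N(y)$ be the maximum of
$|\pi_i(\supp y)\cap I|/N$ over the coordinate projections $\pi_i$ and the
intervals $I$ of $N$ consecutive integers.
\item A sequence $(Y_J)$ of random clusters, each taking finitely many values, is
\emph{sparse} if
\begin{align}
 &\lim_{N\to\infty}\ \limsup_{J\to\infty}\ \EE\,m_N(Y_J)=0,\tag{S1}\\
 &\liminf_{J\to\infty}\ \PP(Y_J\text{ is $r$-separated})>0
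 \quad\text{for every }r.\tag{S2}
\end{align}
\end{itemize}

\begin{lemma}\label{lem:poisson}
For every sparse sequence $(Y_J)$ there is a weakly mixing measure $\mu$ of full
support such that, for every polynomial $g$,
\[
 \mu\{x:(gx)(0)\neq0\}\leq\limsup_{J\to\infty}\ \EE\,\frac{|gY_J|}{|Y_J|}.
\]
\end{lemma}
\begin{proof}
Fix $J$. Consider the triples $\omega=(c,y,u)$, where $c\in A\setminus\{0\}$,
$y$ is a value of $Y_J$ and $u\in\ZZ^d$. To each of them attach the configuration
$x_\omega=c\,t^uy$, whose support is $u+\supp y$, and the weight
\[
 \nu_J(\omega)=\frac{\PP(Y_J=y)}{(|A|-1)\,|y|}.
\]
Let $(N_\omega)$ be independent Poisson variables with means $\nu_J(\omega)$.
For a finite set $S\subset\ZZ^d$, let $H_S$ be the set of triples $\omega$ such
that $\supp x_\omega$ meets $S$. We have $\nu_J(H_{\{s\}})=1$, and so
$\nu_J(H_S)\leq|S|$. The sum
\[
 x=\sum_\omega N_\omega x_\omega
\]
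therefore has almost surely finitely many nonzero terms at each site. Its law
$\mu_J$ is shift-invariant. Let $\mu$ be the limit of a convergent subsequence of
$(\mu_J)$. All the events considered below are clopen, so their probabilities
converge along this subsequence.

\emph{The inequality.} If $(gx)(0)\neq0$, then $N_\omega\geq1$ for some $\omega$
with $(gx_\omega)(0)\neq0$. The total weight of these triples is at most
$\EE(|gY_J|/|Y_J|)$.

\emph{Full support.} Let $w$ be a pattern on $S=[-r,r]^d$. For $s\in S$ and
$a\in A\setminus\{0\}$, let $E_{s,a}$ be the set of triples $\omega$ such that
$x_\omega(s)=a$ and $x_\omega$ vanishes on the rest of $S$. If $y$ is
$2r$-separated, each of the $|y|$ points of its support gives one triple
$(c,y,u)\in E_{s,a}$, because the value of $y$ at this point is a unit. By (S2),
there is $\eta\in(0,1]$ such that $\nu_J(E_{s,a})\geq\eta$ for all $s,a$ and all
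large $J$.

The sets $E_{s,a}$ are disjoint subsets of $H_S$. Consider the event that the
Poisson process has exactly one point in $E_{s,w(s)}$ for each $s$ with
$w(s)\neq0$, and no other point in $H_S$. On this event $x|_S=w$, and its
probability is
\[
 e^{-\nu_J(H_S)}\prod_{s:\,w(s)\neq0}\nu_J(E_{s,w(s)})\geq(\eta/e)^{|S|}.
\]
This bound does not depend on $J$, so it holds for $\mu$.

\emph{Weak mixing.} Let $U$ and $V$ be cylinders depending on the finite sets $S$
and $S'$. Let $x'$ and $x''$ be the parts of the sum $x$ indexed by
$H_S\setminus H_{S'}$ and by $H_{S'}\setminus H_S$. They are independent. Outside
an event of probability at most $\nu_J(H_S\cap H_{S'})$, we have $x=x'$ on $S$
and $x=x''$ on $S'$. Hence
\begin{equation}\label{eq:cov}
 |\mu_J(U\cap V)-\mu_J(U)\mu_J(V)|\leq3\,\nu_J(H_S\cap H_{S'}).
\end{equation}

Let $v\neq0$, and choose $i$ with $v_i\neq0$. For any two sites $s,s'$,
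\[
 \sum_{n=1}^N\nu_J\bigl(H_{\{s\}}\cap H_{\{s'+nv\}}\bigr)
 =\EE\Bigl[\frac1{|Y_J|}\sum_{u\in\supp Y_J}
 \#\{1\leq n\leq N:u+s'-s+nv\in\supp Y_J\}\Bigr].
\]
For fixed $u$, the $N$ sites $u+s'-s+nv$ have distinct $i$-th coordinates, and
these lie in an interval of $N|v_i|$ integers. The right-hand side is thus at
most $N|v_i|\,\EE\,m_{N|v_i|}(Y_J)$. Apply \eqref{eq:cov} to $U$ and
$\sigma^{nv}V$, sum over $n$, and let $J$ tend to infinity along the subsequence.
We obtain
\[
 \frac1N\sum_{n=1}^N\bigl|\mu(U\cap\sigma^{nv}V)-\mu(U)\mu(V)\bigr|
 \leq3\,|S|\,|S'|\,|v_i|\,\limsup_{J\to\infty}\EE\,m_{N|v_i|}(Y_J),
\]
which tends to $0$ by (S1).
\end{proof}

It remains to find sparse sequences that $F$ makes lighter. For the XOR
automaton we take rows of Pascal's triangle whose index has few zeros in binary.
A run of ones in the index is a periodic repetition, and a zero is a gap.

\begin{lemma}\label{lem:pascal}
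Let $A=\ZZ/2\ZZ$ and $d=1$. Let $(\eps_k)_{k\geq0}$ be a non-increasing sequence
in $(0,1/3]$ with $\sum_k\eps_k=\infty$. There is a sparse sequence $(Y_J)$ such
that
\[
 \limsup_{J\to\infty}\ \EE\,\frac{|(1+t)^nY_J|}{|Y_J|}\leq4\eps_m
 \qquad\text{whenever }2^m\leq n<2^{m+1}.
\]
\end{lemma}
\begin{proof}
Let $a_0,a_1,\dots$ be independent bits with $\PP(a_k=0)=\eps_k$, and set
\[
 Y_J=(1+t)^a,\qquad\text{where }a=\sum_{k<J}a_k2^k .
\]

Let $z_i$ be the number of zeros among $a_0,\dots,a_{i-1}$. By \eqref{eq:lucas},
for $J\geq i$ the support of $Y_J$ meets only $2^{i-z_i}$ residue classes modulo
$2^i$. So $m_N(Y_J)\leq2\cdot2^{-z_i}$ for $N\geq2^i$. Moreover
$\EE\,2^{-z_i}=\prod_{k<i}(1-\eps_k/2)$ tends to $0$, which proves (S1). With
probability $\eps_0\cdots\eps_{i-1}>0$ we have $z_i=i$, and then
$\supp Y_J\subset2^i\ZZ$. This proves (S2).

Now let $2^m\leq n<2^{m+1}$ and $J>m+1$. By \eqref{eq:lucas}, the ratio to be
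estimated is $2^{s(a+n)-s(a)}$. We perform the addition $a+n$ from the least
significant digit upwards. Let $n_k$ be the $k$-th binary digit of $n$, and let
$c_k$ be the carry into position $k$. This carry depends only on
$a_0,\dots,a_{k-1}$.

For $k<m$, position $k$ contributes a factor $\xi_k$ to the ratio. If $n_k+c_k$
is even, the digit does not change and $\xi_k=1$. Otherwise the digit is flipped,
so that $\xi_k=2$ if $a_k=0$ and $\xi_k=1/2$ if $a_k=1$. Since $\eps_k\leq1/3$,
\[
 2\eps_k+\tfrac12(1-\eps_k)\leq1 .
\]
In both cases $\EE(\xi_k\mid a_0,\dots,a_{k-1})\leq1$, and therefore
$\EE(\xi_0\cdots\xi_{m-1})\leq1$.

Condition on $a_0,\dots,a_{m-1}$. What remains of the addition is to add $2^h$ to
$\sum_{m\leq k<J}a_k2^k$, where $h=m+c_m\in\{m,m+1\}$. This contributes the factor
$2^{1-\ell}$, where $\ell$ is the number of consecutive ones of $a$ starting at
position $h$. We have $\ell\leq J-h$. For $i<J-h$, the conditional probability
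that $\ell=i$ is at most $\eps_{h+i}\leq\eps_m$. The conditional expectation of
this last factor is thus at most
\[
 \sum_{i\geq0}\eps_m2^{1-i}+2^{1-(J-h)}\leq4\eps_m+2^{m+2-J}.
\]
The same bound follows for $\EE\,2^{s(a+n)-s(a)}$, and we let $J\to\infty$.
\end{proof}

For a general automaton we have no formula like \eqref{eq:lucas}. We replace it
by crude volume estimates, and make up for the loss by allowing many more orders
of magnitude at each step.

\begin{lemma}\label{lem:general}
Let $A$ be a local ring with maximal ideal $\mm$. Suppose that $f(\zeta)\in\mm$
for some $d$-tuple $\zeta$ of units of $A$. Then there is a sparse sequence
$(Y_J)$ such that
\[
 \lim_{n\to\infty}\ \limsup_{J\to\infty}\ \EE\,\frac{|f^nY_J|}{|Y_J|}=0 .
\]
\end{lemma}
\begin{proof}
Let $b=|A/\mm|$. Choose integers $p,R\geq1$ with $\mm^p=0$ and
$\supp f\subset[-R,R]^d$.

\emph{Periodic configurations that are erased.} Let $\kappa(u)=\zeta^{-u}$, so
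that $f\kappa=f(\zeta)\kappa$. We claim that
\begin{equation}\label{eq:death}
 f^{pq}\kappa^{[q]}=0\qquad\text{for every power $q$ of $b$.}
\end{equation}
Indeed, by \eqref{eq:frob} applied in $A/\mm$, the polynomial
$h=f^q-f^{[q]}+f(\zeta)$ has all its coefficients in $\mm$. Since
$f^{[q]}\kappa^{[q]}=f(\zeta)\kappa^{[q]}$, we have
$f^q\kappa^{[q]}=h\kappa^{[q]}$. Polynomials commute, so
$f^{pq}\kappa^{[q]}=h^p\kappa^{[q]}=0$.

\emph{The sequence.} For $j\geq0$ define the integers
\[
 C_j=4dR\,(1+2Rpb)^{d-1}\,b^{jd},\qquad K_j=2^{j+1}pb\,C_j,\qquad
 T_j=b^{K_0+\dots+K_{j-1}}.
\]
Let $L_0,L_1,\dots$ be independent, with $L_j$ uniform in
$\{1,b,\dots,b^{K_j-1}\}$. Let $\kappa_L$ be equal to $\kappa$ on $[0,L)^d$ and
to $0$ elsewhere. Starting from $q_0=1$ and $Y_0=1$, set
\[
 Q_j=L_jq_j,\qquad q_{j+1}=bQ_j,\qquad Y_{j+1}=(\kappa_{L_j})^{[q_j]}\,Y_j .
\]
Thus $q_j=b^jL_0\cdots L_{j-1}$, and $b^j\leq q_j\leq T_j$.

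By induction, $\supp Y_j\subset[0,q_j)^d$. The translates of $Y_j$ that make up
$Y_{j+1}$ therefore do not overlap. It follows that $Y_{j+1}$ is a cluster, that
it agrees with $\kappa^{[q_j]}Y_j$ on the cube $[0,Q_j)^d$, and that it vanishes
outside this cube. Its size is
\begin{equation}\label{eq:size}
 |Y_{j+1}|=(L_0\cdots L_j)^d=(Q_j/b^j)^d .
\end{equation}

\emph{The sequence is sparse.} For $J\geq i$ we have
$\supp Y_J\subset\supp Y_i+q_i\ZZ^d$. Each coordinate projection of $\supp Y_i$
has $L_0\cdots L_{i-1}=q_i/b^i$ elements. Hence $m_N(Y_J)\leq2b^{-i}$ for
$N\geq T_i$, which proves (S1). With probability $1/(K_0\cdots K_{i-1})$ we have
$L_0=\dots=L_{i-1}=1$, and then $\supp Y_J\subset b^i\ZZ^d$. This proves (S2).

\emph{The weight at time $n$.} Suppose that $pq_j\leq n<pq_{j+1}$. By
\eqref{eq:death}, $f^n\kappa^{[q_j]}Y_j=0$. So $f^nY_{j+1}$ vanishes at every
site $u$ such that $u+[-Rn,Rn]^d$ is contained in $[0,Q_j)^d$. It also vanishes
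at $u$ if these two cubes are disjoint. Counting the other sites, and using
$n<pbQ_j$, we get
\begin{align*}
 |f^nY_{j+1}|&\leq(Q_j+2Rn)^d-\max(Q_j-2Rn,0)^d\\
 &\leq4dRn\,(Q_j+2Rn)^{d-1}
 \leq4dR\,(1+2Rpb)^{d-1}\,n\,Q_j^{d-1}.
\end{align*}
For $J>j$ we can write $Y_J=gY_{j+1}$ with $|Y_J|=|g|\,|Y_{j+1}|$. Since
$|f^nY_J|\leq|g|\,|f^nY_{j+1}|$, equation \eqref{eq:size} gives
\begin{equation}\label{eq:weight}
 \frac{|f^nY_J|}{|Y_J|}\leq\frac{|f^nY_{j+1}|}{|Y_{j+1}|}\leq C_j\,\frac n{Q_j}.
\end{equation}

\emph{Averaging.} Fix $n\geq p$. There is exactly one index $j$, depending on the
random choices, with $pq_j\leq n<pq_{j+1}$, and it satisfies $j\leq\log_bn$. For
$J>\log_bn$, inequality \eqref{eq:weight} therefore gives
\[
 \EE\,\frac{|f^nY_J|}{|Y_J|}\leq\sum_{j\geq0}\alpha_j(n),\qquad\text{where}\quad
 \alpha_j(n)=C_j\,\EE\Bigl[\frac n{Q_j}\,\mathbf 1_{\{n<pbQ_j\}}\Bigr].
\]
Given $L_0,\dots,L_{j-1}$, the variable $Q_j$ is uniform among $K_j$ distinct
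powers of $b$. The sum of $n/Q$ over all the powers $Q$ of $b$ with $n<pbQ$ is at
most $2pb$. Hence
\[
 \alpha_j(n)\leq\frac{2pb\,C_j}{K_j}=2^{-j}\qquad\text{for all }n.
\]
On the other hand $bQ_j=q_{j+1}\leq T_{j+1}$, so $\alpha_j(n)=0$ as soon as
$n\geq pT_{j+1}$. By dominated convergence, $\sum_j\alpha_j(n)\to0$.
\end{proof}

\section{Weakly mixing measures that are erased}\label{S:main}

\begin{theorem}\label{thm:xor}
Let $F$ be the XOR automaton, and let $(\eps_k)_{k\geq0}$ be a non-increasing
sequence of positive numbers. The following are equivalent.
\begin{enumerate}
\item $\sum_k\eps_k=\infty$.
\item There is a weakly mixing measure $\mu$ of full support such that
$D_\mu(n)\leq4\eps_k$ whenever $2^k\leq n<2^{k+1}$.
\item There is a weakly mixing measure $\mu$, not a Dirac mass, such that
$D_\mu(2^k)=O(\eps_k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). The sequence $\min(\eps_k,1/3)$ is non-increasing and its sum
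diverges. Apply lemma~\ref{lem:pascal} to it, and then lemma~\ref{lem:poisson}
with $g=(1+t)^n$. This gives (2). Clearly (2) implies (3), and (3) implies (1) by
theorem~\ref{thm:obstruction}.
\end{proof}

\begin{corollary}\label{cor:question}
There is a weakly mixing measure $\mu$ of full support on $\{0,1\}^\ZZ$ whose
images under the XOR automaton converge to $\delta_0$. The density of ones at
time $n$ can be $O(1/(\log n\log\log n))$. It cannot be $O((\log n)^{-1-\eta})$
for any $\eta>0$.
\end{corollary}
\begin{proof}
Take $\eps_k=1/((k+2)\log(k+2))$ and $\eps_k=(k+1)^{-1-\eta}$ in
theorem~\ref{thm:xor}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a finite commutative ring, let $d\geq1$, and let $F$ be the linear
cellular automaton on $A^{\ZZ^d}$ defined by $f$. The following are equivalent.
\begin{enumerate}
\item There is no maximal ideal $\mm$ of $A$ such that $f$ has exactly one
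coefficient outside $\mm$.
\item There is a measure $\mu$ of full support with $F^n\mu\to\delta_0$.
\item There is a weakly mixing measure $\mu$ of full support with
$F^n\mu\to\delta_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (2). If (1) fails, then $f\equiv c\,t^v$ modulo a maximal
ideal $\mm$, with $c\notin\mm$. Then $(F^nx)(0)\equiv c^nx(-nv)$ modulo $\mm$, so
that
\[
 D_\mu(n)\geq\mu\{x:x(0)\notin\mm\}\qquad\text{for all }n.
\]
The right-hand side is positive when $\mu$ has full support. So (2) implies (1).

Assume (1). The ring $A$ is a finite product of local rings, and $F$ is the
product of the corresponding automata, each of which satisfies (1). Property (3)
passes to finite products. We may therefore assume that $A$ is local, with
maximal ideal $\mm$ and residue field $K$.

Let $\bar f$ be the reduction of $f$ modulo $\mm$. The units of the ring of
Laurent polynomials over a field are the nonzero monomials, so $\bar f$ is not a
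unit over the algebraic closure of $K$. By the Nullstellensatz, $\bar f$ has a
zero $\bar\zeta\in(K'\setminus\{0\})^d$ for some finite extension $K'$ of $K$.

Write $K'=K[s]/(\bar P)$ with $\bar P$ monic, lift $\bar P$ to a monic polynomial
$P$ over $A$, and let $A'=A[s]/(P)$. The ideal $\mm A'$ is nilpotent and the
quotient of $A'$ by it is $K'$. So $A'$ is a finite local ring with maximal ideal
$\mm A'$. Any lift $\zeta$ of $\bar\zeta$ consists of units and satisfies
$f(\zeta)\in\mm A'$. Lemmas~\ref{lem:general} and~\ref{lem:poisson}, applied over
$A'$, give a weakly mixing measure $\mu'$ of full support on $(A')^{\ZZ^d}$ with
$D_{\mu'}(n)\to0$.

Finally, $A'$ is a nonzero free $A$-module, so there is a surjective $A$-linear
map $A'\to A$. Applied at every site, it defines a continuous surjection
$(A')^{\ZZ^d}\to A^{\ZZ^d}$ that commutes with the shifts and with multiplication
by $f$. The image $\mu$ of $\mu'$ is weakly mixing, has full support, and
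satisfies $D_\mu\leq D_{\mu'}$.
\end{proof}

For $A=\ZZ/m\ZZ$, condition (1) says that no prime factor of $m$ divides all the
coefficients of $f$ but one. Over a finite field, it holds for every linear
automaton other than the nonzero multiples of a shift.

\begin{corollary}\label{cor:limits}
Let $F$ satisfy the conditions of theorem~\ref{thm:main}, and let $\rho$ be a
weakly mixing measure. Every neighbourhood of the uniform measure contains a
weakly mixing measure $\lambda$ of full support such that $(F^n\lambda)$ and
$(F^n\rho)$ have the same limit points.
\end{corollary}
\begin{proof}
Let $\mu$ be given by theorem~\ref{thm:main}. Let $\lambda_N=\mu^{*N}*\rho$ for
$N\geq1$, where $*$ is convolution in the compact group $A^{\ZZ^d}$. This measure
has full support. It is weakly mixing, being a factor of a finite product of
weakly mixing measures.

Since $\mu$ has full support, $|\int\chi\,d\mu|<1$ for every nontrivial character
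$\chi$. So $\int\chi\,d\lambda_N\to0$, and $\lambda_N$ tends to the uniform
measure as $N\to\infty$.

For fixed $N$ we have $F^n\lambda_N=(F^n\mu)^{*N}*F^n\rho$, and
$(F^n\mu)^{*N}\to\delta_0$. Convolution is continuous, so $(F^n\lambda_N)$ and
$(F^n\rho)$ converge along the same subsequences, to the same limits.
\end{proof}

Two cases are left open. We have determined the optimal speed only for the XOR
automaton, and the speed given by lemma~\ref{lem:general} is much slower. Also,
theorem~\ref{thm:main} concerns scalar coefficients, and we do not know the
corresponding characterization for automata with matrix coefficients.

\end{document}
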